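\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{proof}{\noindent{\bf Proof:~~}}{\hfill$\Box$\medskip}
\newcommand{\xhdr}[1]{\paragraph{\bf #1}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{The Distance to Walrasian Equilibrium with Submodular Bidders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how much the valuations in a combinatorial auction have to change for a Walrasian equilibrium to exist. With gross substitutes no change is needed. Babaioff, Dobzinski and Oren [EC'18] showed that with submodular valuations a factor of $2$ suffices. They asked whether this factor can be improved, and their equilibrium is based on a local optimum that takes exponentially many queries to find.

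Our main result is that every market with submodular bidders has a Walrasian equilibrium after each valuation is raised by a factor of at most $\frac{e}{e-1}\approx 1.58$, where the valuations that are gross substitutes are \emph{not changed at all}. No smaller constant has this property, even with one coverage bidder facing unit-demand bidders. For bidders with curvature $\kappa$ the exact constant is $\frac{e}{e-\kappa}$.

Up to an arbitrarily small constant loss in the factor, such an equilibrium can be computed deterministically in polynomial time with value queries. Beating $\frac{e}{e-1}$ takes exponentially many value queries, even if every valuation may be changed.
\end{abstract}

\section{Introduction}

The theory of markets with indivisible items rests on a sharp dichotomy. If all valuations are gross substitutes, then there are item prices that clear the market while every bidder gets a bundle that he likes best \cite{KC82}, and these prices can be found efficiently \cite{Murota96,PL17}. If even one valuation is not gross substitutes, then adding unit-demand bidders can destroy all such Walrasian equilibria \cite{GS99}. Decreasing marginal values, the most common assumption on preferences, falls on the wrong side of the dichotomy.

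The dichotomy does not say how badly existence fails. A market without an equilibrium might be very close to a market that has one. In this paper we give a tight quantitative version of both sides of the dichotomy for submodular valuations, together with an efficient algorithm.

\xhdr{Distance to Equilibrium.}
Babaioff, Dobzinski and Oren \cite{BDO18} studied bidders with an endowment effect, whose value for a bundle goes up once they own it. They proved that with submodular valuations every local optimum of the welfare becomes a Walrasian equilibrium when the value of owned items is doubled. This led them to define the \emph{distance to equilibrium} of a market: the smallest $c$ for which some valuations $v'_i$ with $v_i\leq v'_i\leq c\cdot v_i$ admit a Walrasian equilibrium. Their theorem bounds the distance of submodular markets by $2$, and they asked whether this can be improved. They also showed that finding a local optimum is intractable, and asked for equilibria that can be computed efficiently.

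Ezra, Feldman and Friedler \cite{EFF20} extended the factor of $2$ to XOS valuations, using a different formulation of the endowment effect and building on the conditional equilibria of Fu, Kleinberg and Lavi \cite{FKL12}. We are not aware of an earlier bound below $2$ for submodular valuations.

The existence theorems of \cite{BDO18,EFF20} give the endowment effect to every bidder. However, field experiments suggest that experienced traders hardly exhibit it \cite{List03}. Moreover, bidders with gross substitutes valuations are never the reason that an equilibrium fails to exist, so one would like to leave them as they are.

\xhdr{The Model.}
Each bidder $i$ has a valuation $v_i$ and a parameter $\alpha_i\geq 1$. An allocation $(S_1,\ldots,S_n)$ and item prices $p$ form an \emph{$(\alpha_1,\ldots,\alpha_n)$-equilibrium} if they form a Walrasian equilibrium for some valuations $v_i\leq v'_i\leq\alpha_i\cdot v_i$. As we will see, this holds if and only if unallocated items are free and
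$$
\alpha_i\cdot v_i(S_i)-\sum_{j\in S_i}p_j\;\geq\; v_i(T)-\sum_{j\in T}p_j\qquad\text{for every bidder $i$ and bundle $T$.}
$$
That is, a bidder who overvalues his own bundle by a factor of $\alpha_i$ does not want to trade it for any other. A bidder with $\alpha_i=1$ maximizes his true profit.

\xhdr{Results.}
Our main result (Theorem \ref{thm-main}) is that \emph{every submodular market has an equilibrium in which $\alpha_i=1$ for the gross substitutes bidders and $\alpha_i=\frac{e}{e-1}$ for the rest}. In particular, the distance to equilibrium of submodular markets is at most $\frac e{e-1}$, which answers the question of \cite{BDO18}. The guarantee adapts to each bidder separately: curvature $\kappa$ requires only $\alpha_i=\frac{e}{e-\kappa}$, whoever the other bidders are.

The theorem is tight for every $\kappa$ (Theorem \ref{thm-lower}). The lower bound has the same form as in the dichotomy above, a single bidder facing unit-demand bidders. Thus, in the worst case, any number of submodular bidders need no larger a factor than one of them does. Submodularity is essential here: for XOS bidders the corresponding factor is $\Theta(\sqrt m)$, where $m$ is the number of items.

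We then turn to computation. For every fixed $\epsilon>0$, we find an equilibrium with $\alpha_i=\frac e{e-1}+\epsilon$, and still $\alpha_i=1$ for the gross substitutes bidders, deterministically and in polynomial time (Theorem \ref{thm-alg}). The algorithm uses only value queries, although these do not suffice to efficiently compute the demand of even one submodular bidder. There is no additive error: the market clears exactly, and the inequality above holds for every bidder, however small his values are. Known bounds on welfare maximization rule out any smaller constant, even if all valuations may be changed. So $\frac e{e-1}$ is the exact threshold for computing a nearby equilibrium with value queries.

The proof replaces local optima of the welfare by local optima of a potential function that also rewards a bidder for holding substitutes of his items. This function is not new. Such potentials were introduced for coverage games by Gairing \cite{Gairing09} and for submodular maximization by Filmus and Ward \cite{FW14}. We use the finite version of Buchbinder and Feldman \cite{BF24}, and treat curvature as in Sviridenko, Vondr\'ak and Ward \cite{SVW17}. The calculation in Claim \ref{claim-bidder} is essentially theirs, and they use it to bound the total value of a solution. What we add is a way to turn it into prices that satisfy all bidders at once. We show that a local optimum of the potential is a \emph{global} optimum of an auxiliary gross substitutes market, and use the Walrasian prices of that market. For the algorithm, a small temporary reserve price converts the additive error of local search into a multiplicative error for each bidder.

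\xhdr{Open Questions.}
Our lower bound on existence uses the fact that the unit-demand valuations stay unchanged. If all valuations may be changed and computation is ignored, we do not determine the worst-case distance of submodular markets. It is at most $\frac e{e-1}$, and at least about $1.28$ by the integrality gap of Feige and Vondr\'ak \cite{FV10}. It would be interesting to know whether demand queries can beat $\frac e{e-1}$ in that setting, as they do for welfare maximization \cite{FV10}. We also do not determine the distance of XOS or subadditive markets in that setting.

\section{The Model}

We consider $n$ bidders and a set $M$ of $m$ items. All valuations $v:2^M\rightarrow\mathbb R_+$ are monotone and satisfy $v(\emptyset)=0$. We write $S+j$ and $S-j$ for adding and removing an item, and $v(j|S)=v(S+j)-v(S)$. For a vector $p$ indexed by items, $p(S)=\sum_{j\in S}p_j$. Prices are non-negative. A bidder \emph{demands} $S$ at prices $p$ if $S$ maximizes $v(T)-p(T)$ over all bundles $T$. An allocation and prices form a \emph{Walrasian equilibrium} if every bidder demands his bundle and every unallocated item has price $0$.

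We use the following classes of valuations:
\begin{itemize}
\item \emph{Gross substitutes:} if $S$ is demanded at $p$ and $p'\geq p$, then some bundle demanded at $p'$ contains all items of $S$ whose price did not change.
\item \emph{Submodular:} $v(j|S)\geq v(j|T)$ whenever $S\subseteq T$ and $j\notin T$. The valuation has \emph{curvature at most $\kappa$}, for $\kappa\in[0,1]$, if also $v(j|S)\geq(1-\kappa)\cdot v(\{j\})$ whenever $j\notin S$. Every submodular valuation has curvature at most $1$.
\item \emph{XOS:} $v$ is the maximum of finitely many additive valuations.
\end{itemize}
Additive and unit-demand valuations are gross substitutes, and each class in the list is contained in the next \cite{GS99,LLN06}. We rely on the following known facts.

\begin{theorem}\label{thm-gs}
Let $w_1,\ldots,w_t$ be gross substitutes valuations.
\begin{enumerate}
\item {\rm\cite{KC82,GS99}} There are prices that form a Walrasian equilibrium with every welfare maximizing allocation.
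\item {\rm\cite{LLN06}} The function $W$ that assigns to each $R\subseteq M$ the maximum welfare of an allocation of $R$ to these bidders is gross substitutes.
\item {\rm\cite{GS99}} If a gross substitutes bidder does not demand $R$ at prices $p$, then he can strictly increase his profit by adding one item to $R$, removing one item from $R$, or doing both.
\item {\rm\cite{Murota96,PL17}} A welfare maximizing allocation and Walrasian prices can be computed deterministically with $poly(t,m)$ value queries and arithmetic operations.
\end{enumerate}
\end{theorem}

\section{The Distance to Equilibrium}

The next definition refines the distance of \cite{BDO18} by giving every bidder his own factor.

\begin{definition}
Let $\alpha_1,\ldots,\alpha_n\geq1$. An allocation and prices form an \emph{$(\alpha_1,\ldots,\alpha_n)$-equilibrium} of the instance $(v_1,\ldots,v_n)$ if they form a Walrasian equilibrium of some instance $(v'_1,\ldots,v'_n)$ with $v_i(T)\leq v'_i(T)\leq\alpha_i\cdot v_i(T)$ for all $i$ and $T$. The \emph{distance to equilibrium} of the instance is the infimum of the values $c$ for which it has a $(c,\ldots,c)$-equilibrium.
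\end{definition}

The valuations $v'_i$ can be eliminated from the definition.

\begin{proposition}\label{prop-char}
An allocation $(S_1,\ldots,S_n)$ and prices $p$ form an $(\alpha_1,\ldots,\alpha_n)$-equilibrium if and only if every unallocated item has price $0$ and
\begin{equation}\label{eq-def}
\alpha_i\cdot v_i(S_i)-p(S_i)\geq v_i(T)-p(T)\qquad\text{for all $i$ and $T\subseteq M$.}
\end{equation}
\end{proposition}
\begin{proof}
In an equilibrium, $\alpha_iv_i(S_i)-p(S_i)\geq v'_i(S_i)-p(S_i)\geq v'_i(T)-p(T)\geq v_i(T)-p(T)$.

Conversely, let $v'_i(T)=\max\{v_i(T),\alpha_iv_i(S_i)\}$ if $S_i\subseteq T$, and $v'_i(T)=v_i(T)$ otherwise. This is a valuation between $v_i$ and $\alpha_iv_i$, and $v'_i(S_i)=\alpha_iv_i(S_i)$. A bundle with $v'_i(T)=v_i(T)$ is not more profitable than $S_i$, by (\ref{eq-def}). Every other bundle contains $S_i$ and has the same value as $S_i$ under $v'_i$, so it is not more profitable either.
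\end{proof}

\subsection{The Distance and the LP Relaxation}

A \emph{fractional allocation} consists of weights $x_{i,T}\geq0$ with $\sum_Tx_{i,T}\leq1$ for every bidder $i$, and $\sum_i\sum_{T\ni j}x_{i,T}\leq1$ for every item $j$. As with endowed equilibria \cite{BDO18}, there is an approximate welfare theorem with respect to fractional allocations.

\begin{corollary}\label{cor-welfare}
For every $(\alpha_1,\ldots,\alpha_n)$-equilibrium and every fractional allocation,
$$
\sum_i\alpha_i\cdot v_i(S_i)\geq\sum_i\sum_Tx_{i,T}\cdot v_i(T).
$$
\end{corollary}
\begin{proof}
Let $u_i=\alpha_iv_i(S_i)-p(S_i)$. By (\ref{eq-def}), $u_i\geq0$ and $v_i(T)\leq u_i+p(T)$ for all $T$. Hence the right hand side is at most $\sum_iu_i+p(M)$. This equals the left hand side, since unallocated items are free.
\end{proof}

\section{The Main Result: The Distance of Submodular Markets is at Most $\frac{e}{e-1}$}\label{sec-main}

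Throughout this section the bidders are divided into two sets. Each \emph{biased} bidder $i\in B$ has a submodular valuation with curvature at most $\kappa_i$. Each \emph{unbiased} bidder $i\in U$ has a gross substitutes valuation. We assume that $B\neq\emptyset$, as otherwise Theorem \ref{thm-gs} applies.

\begin{theorem}\label{thm-main}
There is an $(\alpha_1,\ldots,\alpha_n)$-equilibrium with $\alpha_i=\frac{e}{e-\kappa_i}$ for every $i\in B$ and $\alpha_i=1$ for every $i\in U$. In particular, every instance with submodular valuations has distance to equilibrium at most $\frac e{e-1}$.
\end{theorem}

The proof has two steps. We first define a potential for a single bidder, and show that its marginals behave like prices for him. We then find common prices for all bidders.

\xhdr{The Potential of a Bidder.}
Fix an integer $\ell\geq1$. Let $\rho=1+\frac1\ell$, $\lambda=\rho^\ell$, and $\pi_k=\frac1\ell\,\rho^{\,k-1-\ell}$ for $k\geq1$. Then $2\leq\lambda<e$ and
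\begin{equation}\label{eq-weights}
\sum_{k=1}^\ell\pi_k=1-\frac1\lambda,\qquad(\ell+1)\pi_k=\ell\pi_{k+1},\qquad(\ell+1)\pi_\ell=1.
\end{equation}

Let $v$ be submodular with curvature at most $\kappa$. Let $a_j=(1-\kappa)v(\{j\})$ and $f(T)=v(T)-a(T)$. The function $f$ is submodular, and it is monotone by the curvature bound. Since $\sum_{j\in T}v(\{j\})\geq v(T)$, we have $f(T)\leq\kappa\cdot v(T)$. Set $\beta=\frac{\lambda}{\lambda-\kappa}$, so that $1\leq\beta\leq2$.

We refer to the elements of $[\ell]=\{1,\ldots,\ell\}$ as \emph{labels}. For $A\subseteq M\times[\ell]$ and $J\subseteq[\ell]$, let $A_J$ be the set of items that appear in $A$ with a label from $J$. Let $\E_k$ denote expectation over a uniformly random set $J$ of $k$ labels. The \emph{potential} of the bidder is
$$
g(A)=\beta\cdot\Big(\sum_{(j,r)\in A}a_j+\sum_{k=1}^\ell\frac{\ell\pi_k}{k}\cdot\E_k[f(A_J)]\Big).
$$
Each function $A\mapsto f(A_J)$ is monotone and submodular, and therefore so is $g$. Also, $g(\emptyset)=0$, and $g$ is invariant under permuting the labels.

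The set $A$ is a \emph{labeling} of a bundle $S$ if it consists of exactly one pair $(j,r_j)$ for each $j\in S$. In this case
\begin{equation}\label{eq-size}
g(A)\leq2\big(a(S)+\ell f(S)\big)\leq2\ell\cdot v(S).
\end{equation}
Let $A-j$ be $A$ without the pair of item $j$, if there is one. Define
$$
q_j=g\big((j,r_j)\,\big|\,A-j\big)\ \text{ for }j\in S,\qquad\qquad b_j=\max_{r\in[\ell]}\,g\big((j,r)\,\big|\,A-j\big)\ \text{ for }j\in M.
$$
Thus $q_j$ is the loss in potential from giving up $j$, and $b_j$ is the most that $j$ can contribute. When $\ell=1$ and $\kappa=1$ we have $\beta=2$ and $g(A)=v(S)$, and the $q_j$'s are the prices used in \cite{BDO18}.

\begin{claim}\label{claim-bidder}
For every labeling $A$ of a bundle $S$ and every bundle $T$,
$$
v(T)-b(T)\leq\beta\cdot v(S)-q(S).
$$
In particular, $q(S)\leq\beta\cdot v(S)$.
\end{claim}
\begin{proof}
Let $f_k=\E_k[f(A_J)]$, so that $f_0=0$ and $f_\ell=f(S)$, and let $u=\sum_{k=1}^\ell\pi_kf_k$. For every item $j$ and label $r$,
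\begin{equation}\label{eq-marginal}
g\big((j,r)\,\big|\,A-j\big)=\beta\cdot\Big(a_j+\sum_{k=1}^\ell\frac{\ell\pi_k}k\cdot\E_k\big[\mathbf 1_{r\in J}\cdot f(j|A_J-j)\big]\Big).
\end{equation}

We first bound $b(T)$ from below. The maximum of (\ref{eq-marginal}) over $r$ is at least its average, and a fraction $\frac k\ell$ of the labels belongs to $J$. Hence $b_j\geq\beta\big(a_j+\sum_k\pi_k\E_k[f(j|A_J-j)]\big)$. For every $J$, monotonicity and submodularity give
$$
\sum_{j\in T}f(j|A_J-j)\geq\sum_{j\in T-A_J}f(j|A_J)\geq f(T)-f(A_J).
$$
Using (\ref{eq-weights}) and $f(T)\leq\kappa v(T)$ we get
\begin{equation}\label{eq-b}
b(T)\geq\beta\Big(a(T)+\big(1-\tfrac1\lambda\big)f(T)-u\Big)=\beta\Big(v(T)-\tfrac1\lambda f(T)-u\Big)\geq v(T)-\beta u.
\end{equation}

We next bound $q(S)$ from above. Summing (\ref{eq-marginal}) over the pairs of $A$,
$$
q(S)=\beta\cdot\Big(a(S)+\sum_{k=1}^\ell\frac{\ell\pi_k}k\cdot\E_k\Big[\sum_{j\in A_J}f(j|A_J-j)\Big]\Big).
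$$
Fix $J$ and $r\in J$. By submodularity, the items with label $r$ contribute at most $f(A_J)-f(A_{J-r})$ to the inner sum. Removing a random label from a random set of $k$ labels leaves a random set of $k-1$ labels, so the expectation is at most $k(f_k-f_{k-1})$. Therefore
\begin{equation}\label{eq-q}
q(S)+\beta u\leq\beta\Big(a(S)+\sum_{k=1}^\ell\big((\ell+1)\pi_kf_k-\ell\pi_kf_{k-1}\big)\Big)=\beta\big(a(S)+f(S)\big)=\beta\cdot v(S),
\end{equation}
where the sum telescopes by (\ref{eq-weights}). Combining (\ref{eq-b}) and (\ref{eq-q}) gives $v(T)-b(T)\leq\beta u\leq\beta v(S)-q(S)$. For the last statement take $T=\emptyset$.
\end{proof}

\xhdr{From Local Optima to Prices.}
For each $i\in B$ let $g_i,\beta_i,q_{ij},b_{ij}$ be as above. Add to the market a \emph{dummy} bidder with an additive value of $\theta\geq0$ per item. The existence proof uses $\theta=0$, and the algorithm uses $\theta>0$. Let $W_\theta(R)$ be the maximum welfare that the unbiased bidders and the dummy can obtain from the items in $R$. By Theorem \ref{thm-gs}, $W_\theta$ is gross substitutes.

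A \emph{state} consists of disjoint bundles $(S_i)_{i\in B}$ and a labeling $A_i$ of each $S_i$. We let $R=M-\bigcup_{i\in B}S_i$ and
$$
\Phi=\sum_{i\in B}g_i(A_i)+W_\theta(R).
$$
We use two kinds of moves. An \emph{insertion} gives an item of $R$ to a biased bidder, with some label. An \emph{exchange} returns one item from a biased bidder to $R$, and then optionally performs one insertion, possibly of the same item.

\begin{definition}
For $\eta\geq0$, a state is an \emph{$\eta$-local optimum} if no insertion increases $\Phi$, and no exchange increases $\Phi$ by more than $\eta$.
\end{definition}

\begin{claim}\label{claim-prices}
In an $\eta$-local optimum, divide all of $R$ optimally among the unbiased bidders and the dummy. There are prices $p$ such that:
\begin{enumerate}
\item The unbiased bidders and the dummy demand their bundles.
\item For every $i\in B$, $p_j\leq q_{ij}+\eta$ if $j\in S_i$, and $p_j\geq b_{ij}$ if $j\notin S_i$.
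\item For every $i\in B$ and bundle $T$, $\ v_i(T)-p(T)\leq\beta_i\cdot v_i(S_i)+\eta|S_i|-p(S_i)$.
\end{enumerate}
\end{claim}
\begin{proof}
Form an auxiliary market by replacing each biased bidder $i$ with an additive bidder, whose value for item $j$ is
$$
d_{ij}=\begin{cases}q_{ij}+\eta&\text{if }j\in S_i,\\ b_{ij}&\text{if }j\notin S_i.\end{cases}
$$
All valuations in this market are gross substitutes. We show that our allocation maximizes its welfare.

Let $z_j=\max_{i\in B}d_{ij}$. Take $j\in S_i$, and consider the exchange that moves $j$ to a bidder $i'\in B$ with the best label, where possibly $i'=i$. It changes $\Phi$ by $b_{i'j}-q_{ij}$, so $b_{i'j}\leq d_{ij}$. Consequently $z_j=d_{ij}$ for $j\in S_i$, and $b_{ij}\leq d_{ij}$ for all $i$ and $j$.

An allocation that gives a set $R'$ to the unbiased bidders and the dummy has auxiliary welfare at most $W_\theta(R')+z(M-R')$. Our allocation meets this bound with $R'=R$. It thus suffices to show that $R$ maximizes $W_\theta(R')-z(R')$. By part 3 of Theorem \ref{thm-gs}, there are only three changes to rule out. Let $j\in S_i$ and $j'\in R$, and consider the bidder and the label that attain $z_{j'}$.
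\begin{itemize}
\item Inserting $j'$ does not increase $\Phi$. Hence $W_\theta(R-j')+z_{j'}\leq W_\theta(R)$.
\item Returning $j$ increases $\Phi$ by at most $\eta$. Since $z_j=q_{ij}+\eta$, we get $W_\theta(R+j)-z_j\leq W_\theta(R)$.
\item Returning $j$ and then inserting $j'$ increases $\Phi$ by at most $\eta$. The insertion adds at least $z_{j'}$ to the potential of the receiving bidder: if this bidder is $i$, then by the submodularity of $g_i$ the removal of $j$ can only raise the marginal of $j'$. Hence $W_\theta(R+j-j')-z_j+z_{j'}\leq W_\theta(R)$.
\end{itemize}

So our allocation is optimal in the auxiliary market, and by part 1 of Theorem \ref{thm-gs} it forms a Walrasian equilibrium of that market with some prices $p$. This gives the first two statements. For the third, bidder $i$ demands $S_i$ in the auxiliary market, so
$$
d_i(T)-p(T)\leq d_i(S_i)-p(S_i)=q_i(S_i)+\eta|S_i|-p(S_i).
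$$
Since $b_i\leq d_i$, Claim \ref{claim-bidder} gives $v_i(T)-d_i(T)\leq\beta_iv_i(S_i)-q_i(S_i)$. Adding the two inequalities completes the proof.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm-main}:~~}
Let $\theta=0$ and take a state that maximizes $\Phi$. It is a $0$-local optimum, so Claim \ref{claim-prices} applies. The dummy demands his items and has no value for them. Hence they have price $0$, and we leave them unallocated. By Proposition \ref{prop-char} we have an equilibrium with factor $\beta_i=\frac{\lambda}{\lambda-\kappa_i}$ for $i\in B$ and factor $1$ for $i\in U$.

Now let $\ell\rightarrow\infty$, so that $\lambda\rightarrow e$. There are finitely many allocations. All prices are at most $2\max_iv_i(M)$, by (\ref{eq-def}) with $T=\emptyset$. Thus along a subsequence the allocation is fixed and the prices converge. The conditions of Proposition \ref{prop-char} are preserved in the limit, where they hold with $\alpha_i=\frac e{e-\kappa_i}$ for $i\in B$ and $\alpha_i=1$ for $i\in U$.
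\hfill$\Box$

\subsection{An Implication: The Nearby Market has no Complements}

The valuations built in Proposition \ref{prop-char} reward a bidder only for keeping his entire bundle, and so they may have complements. Our prices allow us to avoid this.

\begin{proposition}
In Theorem \ref{thm-main}, the modified valuations can be chosen to be XOS.
\end{proposition}
\begin{proof}
Fix $i\in B$ and $X\subseteq S_i$. For every $\ell$, Claim \ref{claim-prices} gives $p(X)\leq q_i(X)$. Restricting the labeling $A_i$ to $X$ can only increase $q_{ij}$ for $j\in X$, since $g_i$ is submodular. Applying Claim \ref{claim-bidder} to the restricted labeling gives $p(X)\leq\beta_iv_i(X)$. In the limit, $p(X)\leq\alpha_iv_i(X)$.

Thus the restriction of $p$ to $S_i$ lies in the polymatroid of $\alpha_iv_i$ on $S_i$, and it extends to a base of this polymatroid. That is, there is a vector $y$ with $y_j\geq p_j$ for $j\in S_i$, $y(X)\leq\alpha_iv_i(X)$ for $X\subseteq S_i$, and $y(S_i)=\alpha_iv_i(S_i)$. Let $v'_i(T)=\max\{v_i(T),y(T\cap S_i)\}$. This valuation is XOS and lies between $v_i$ and $\alpha_iv_i$. It demands $S_i$, by (\ref{eq-def}) and since $y(T\cap S_i)-p(T)\leq y(S_i)-p(S_i)$.
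\end{proof}

\subsection{The Complexity of Finding an Equilibrium}

Exact local optima are hard to find already for $\ell=1$ \cite{BDO18}. Approximate local optima are easy to find, but they leave the error $\eta|S_i|$ of Claim \ref{claim-prices}, which may be much larger than the value of a small bidder. The dummy solves this problem. He outbids any biased bidder for whom an item is worth much less than $\theta$, so every item that a biased bidder keeps is valuable enough to absorb an error of $\eta\ll\theta$. The items of the dummy are so cheap that one bidder can then take all of them.

\begin{theorem}\label{thm-alg}
Given the sets $B$ and $U$, the bounds $\kappa_i$, and $0<\epsilon\leq1$, one can deterministically compute an $(\alpha_1,\ldots,\alpha_n)$-equilibrium with $\alpha_i=\frac e{e-\kappa_i}+4\epsilon$ for $i\in B$ and $\alpha_i=1$ for $i\in U$, using $2^{O(1/\epsilon)}\cdot poly(n,m)$ value queries and arithmetic operations.
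\end{theorem}
\begin{proof}
Let $\ell=\lceil1/\epsilon\rceil$ and
$$
V=\max_{i\in B,\,j\in M}\Big(g_i(\{(j,1)\})-W_0(j|M-j)\Big).
$$
If $V\leq0$, then for $\theta=0$ the state in which all bundles $S_i$ are empty is a $0$-local optimum. Claim \ref{claim-prices} then gives a Walrasian equilibrium of the original market. Assume from now on that $V>0$, and set
$$
\theta=\frac{\epsilon V}{4\ell m^2},\qquad\qquad\eta=\frac{\epsilon\theta}2.
$$
The algorithm is as follows.
\begin{enumerate}
\item Start from the state that consists of a single labeled item that attains $V$.
\item Repeatedly apply an insertion that increases $\Phi$, or an exchange that increases $\Phi$ by more than $\eta$, until there is none.
\item Compute the allocation and the prices of Claim \ref{claim-prices}. Let $Z$ be the bundle of the dummy.
\item Remove the dummy, and give $Z$ to a bidder $i^*\in B$ who maximizes $v_i(S_i)$.
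\end{enumerate}

\emph{Running time.} We have $W_0\leq W_\theta\leq W_0+\theta m$. Initially, and hence at all times,
\begin{equation}\label{eq-start}
\Phi\geq W_0(M)+V.
\end{equation}
In every state, the submodularity of the $g_i$'s gives $\sum_ig_i(A_i)\leq\sum_{j\notin R}\big(V+W_0(j|M-j)\big)$, and the submodularity of $W_0$ gives $W_0(R)+\sum_{j\notin R}W_0(j|M-j)\leq W_0(M)$. Thus $\Phi\leq W_0(M)+mV+\theta m$. Since $\theta m\leq V$, the total increase in $\Phi$ is at most $mV$, and there are at most $mV/\eta=8\ell m^3/\epsilon^2$ exchanges.

An insertion decreases $|R|$ by one and an exchange increases it by at most one. So the number of insertions exceeds the number of exchanges by at most $m$. Each state has $O(nm^2\ell)$ possible moves. Evaluating $g_i$ takes $2^\ell+m$ value queries. Evaluating $W_\theta$ and solving the auxiliary market take polynomial time, by part 4 of Theorem \ref{thm-gs}.

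\emph{The additive error.} Let $j\in S_i$. Since $j$ can be given to the dummy, $W_\theta(R+j)-W_\theta(R)\geq\theta$. Returning $j$ increases $\Phi$ by at most $\eta$, so $q_{ij}\geq\theta-\eta\geq\frac\theta2$, that is, $\eta\leq\epsilon q_{ij}$. By Claim \ref{claim-bidder}, $\eta|S_i|\leq\epsilon q_i(S_i)\leq2\epsilon v_i(S_i)$. Claim \ref{claim-prices} now gives, for all $i\in B$ and $T$,
\begin{equation}\label{eq-mult}
v_i(T)-p(T)\leq(\beta_i+2\epsilon)\cdot v_i(S_i)-p(S_i).
\end{equation}

\emph{The items of the dummy.} Let $w=v_{i^*}(S_{i^*})$. At most $m$ of the bundles $S_i$ are non-empty, so by (\ref{eq-size}) we have $\Phi\leq2\ell mw+W_0(M)+\theta m$. Together with (\ref{eq-start}) and $\theta m\leq\frac V2$, this gives $w\geq\frac V{4\ell m}$. The dummy demands $Z$, and therefore
\begin{equation}\label{eq-dummy}
p(Z)\leq\theta m=\frac{\epsilon V}{4\ell m}\leq\epsilon w.
\end{equation}
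It follows that
$$
(\beta_{i^*}+3\epsilon)\cdot v_{i^*}(S_{i^*}\cup Z)-p(S_{i^*}\cup Z)\geq(\beta_{i^*}+2\epsilon)\cdot v_{i^*}(S_{i^*})-p(S_{i^*}).
$$
By (\ref{eq-mult}), the final allocation satisfies (\ref{eq-def}) with factor $\beta_i+3\epsilon$ for every $i\in B$. The unbiased bidders demand their bundles, and all items are allocated.

Finally, $\lambda\geq e^{1-1/(2\ell)}\geq e-\frac e{2\ell}$, and so
$$
\beta_i-\frac e{e-\kappa_i}=\frac{\kappa_i(e-\lambda)}{(\lambda-\kappa_i)(e-\kappa_i)}\leq\frac{e-\lambda}{e-1}\leq\frac1\ell\leq\epsilon.
$$
\end{proof}

No information about the valuations is needed if we take $U=\emptyset$ and $\kappa_i=1$ for all $i$.

The algorithm also applies to the specific endowed valuations of \cite{BDO18}. There, a bidder with intensity $\alpha$ who owns $S$ values a bundle $T$ at $v(T)+(\alpha-1)\cdot v(S\cap T)$. For these valuations we obtain exact demand, but only approximate market clearing.

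\begin{proposition}
With $poly(n,m,1/\epsilon)$ value queries and arithmetic operations one can compute an allocation and prices such that every biased bidder demands his bundle under his endowed valuation with intensity $2+\epsilon$, every unbiased bidder demands his bundle, and the total price of the unallocated items is at most $\epsilon$ times the welfare.
\end{proposition}
\begin{proof}
Run the algorithm with $\ell=1$ and $\kappa_i=1$, and leave $Z$ unallocated instead of performing the last step. If $V\leq0$ we get a Walrasian equilibrium. Otherwise, the analysis of the running time, the bound $\eta\leq\epsilon q_{ij}$, and (\ref{eq-dummy}) all hold for any $\ell$. Now $g_i(A_i)=v_i(S_i)$, so by Claim \ref{claim-prices} we have $p_j\leq(1+\epsilon)\,v_i(j|S_i-j)$ for $j\in S_i$, and $p_j\geq v_i(j|S_i)$ for $j\notin S_i$. By submodularity, for every $T$,
$$
v_i(T)\leq v_i(S_i)+p(T-S_i),\qquad(1+\epsilon)\cdot v_i(S_i\cap T)\leq(1+\epsilon)\cdot v_i(S_i)-p(S_i-T).
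$$
Adding the two inequalities and subtracting $p(T)$ shows that the endowed profit of $T$ is at most $(2+\epsilon)v_i(S_i)-p(S_i)$.
\end{proof}

\section{Lower Bounds on the Distance to Equilibrium}

We first show that the constant of Theorem \ref{thm-alg} is optimal even when every valuation may be changed.

\begin{proposition}
Fix $c<\frac e{e-1}$. Any algorithm that outputs a $(c,\ldots,c)$-equilibrium for every instance with submodular valuations must make exponentially many value queries.
\end{proposition}
\begin{proof}
By Corollary \ref{cor-welfare}, the allocation has at least a fraction $\frac1c>1-\frac1e$ of the optimal welfare. Mirrokni, Schapira and Vondr\'ak \cite{MSV08} proved that guaranteeing any fixed fraction above $1-\frac1e$ for submodular bidders requires exponentially many value queries.
\end{proof}

We now turn to existence. For $k\geq2$, consider $m=k^2$ items, divided into groups $G_1,\ldots,G_k$ of $k$ items each. Each group has $k-1$ unit-demand bidders. They value a bundle at $L=k^2+1$ if it contains an item of their group, and at $0$ otherwise. There is one more bidder, bidder $0$, whose valuation $v$ satisfies $v(G_s)=1$ for every $s$, and $v(M)\leq k$. A bundle is \emph{scattered} if it has at most one item from each group. Blocking by unit-demand bidders is a familiar device in integrality gap examples. In particular, the XOS instance below is the one used by Chen et al.\ \cite{CFHLZ26} for Nash social welfare.

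\begin{lemma}\label{lem-groups}
Suppose that this market has an equilibrium with factor $\alpha\leq k$ for bidder $0$ and factor $1$ for the unit-demand bidders. Then $\alpha\cdot v(S)\geq1$ for some scattered bundle $S$.
\end{lemma}
\begin{proof}
Let $S$ be the bundle of bidder $0$. By (\ref{eq-def}), $p(S)\leq\alpha v(S)<L$. If $S$ had two items of a group, then some bidder of that group would have none of its items. He would prefer to buy an item of $S$ from his group, at a price below $L$. So $S$ is scattered.

Let $t_s$ be the lowest price in $G_s$. We claim that every item $j\in G_s-S$ has price $t_s$. If $j$ is unallocated or is held by a bidder of another group, then $p_j=0$. Otherwise its holder has profit at most $L-p_j$ and can obtain $L-t_s$, so $p_j\leq t_s$.

Next we find a group with $p(G_s)\leq p(S)$. Suppose that $S$ misses some group $G_s$. This group has more items than bidders, so one of its items is unallocated or has zero marginal value to its holder. That item is free. Hence $t_s=0$ and $p(G_s)=0$. Otherwise $S$ has one item $j_s$ in every group $G_s$. Choose $s$ for which $p_{j_s}$ is smallest. All items of $G_s$ cost at most $p_{j_s}$, so $p(G_s)\leq k\cdot p_{j_s}\leq p(S)$.

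Applying (\ref{eq-def}) with $T=G_s$ gives $\alpha v(S)\geq1+p(S)-p(G_s)\geq1$.
\end{proof}

\begin{theorem}\label{thm-lower}
Let $0<\kappa\leq1$ and $1\leq\alpha<\frac e{e-\kappa}$. There is a market with one submodular bidder of curvature at most $\kappa$ and with unit-demand bidders, that has no equilibrium with factor $\alpha$ for the former and factor $1$ for the latter.
\end{theorem}
\begin{proof}
In the market above let
$$
v(T)=\kappa\cdot\Big(1-\prod_{s=1}^k\Big(1-\frac{|T\cap G_s|}k\Big)\Big)+(1-\kappa)\cdot\frac{|T|}k.
$$
The expression multiplied by $\kappa$ is the probability that $T$ meets a set formed by drawing one random item from each group. So $v$ is a weighted coverage valuation, and in particular it is submodular. Single items have value $\frac1k$ and all marginal values are at least $\frac{1-\kappa}k$, so the curvature is at most $\kappa$. We have $v(G_s)=1$ and $v(M)\leq k$, while a scattered bundle has value at most $1-\kappa(1-\frac1k)^k$.

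Since $\alpha<2\leq k$, Lemma \ref{lem-groups} shows that an equilibrium requires $\alpha\cdot\big(1-\kappa(1-\frac1k)^k\big)\geq1$. As $k$ grows the left hand side tends to $\alpha\cdot\frac{e-\kappa}e<1$.
\end{proof}

The same market shows that Theorem \ref{thm-main} has no analogue with a constant factor for XOS valuations. This is in contrast to the factor of $2$ that is possible when the gross substitutes bidders are modified too \cite{EFF20}.

\begin{proposition}
Every market with XOS bidders and gross substitutes bidders has an equilibrium with factor $\frac e{e-1}\sqrt m$ for the former and factor $1$ for the latter. For every $m=k^2$ with $k\geq2$, there is such a market that requires a factor of at least $\sqrt m$.
\end{proposition}
\begin{proof}
For the lower bound take $v(T)=\max_s|T\cap G_s|/k$. Scattered bundles have value at most $\frac1k$, so by Lemma \ref{lem-groups} no factor below $k$ is possible.

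For the upper bound, Balcan et al.\ \cite{BCIW12} show that for every XOS valuation $v$ there are non-negative weights $y$ with $\sqrt{y(T)}\leq v(T)\leq\sqrt{m\cdot y(T)}$ for all $T$. The valuation $\sqrt{m\cdot y(T)}$ is submodular and lies between $v$ and $\sqrt m\cdot v$. Replace each XOS valuation in this way and apply Theorem \ref{thm-main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDO18} M. Babaioff, S. Dobzinski, and S. Oren. Combinatorial auctions with endowment effect. In \emph{EC}, 2018.

\bibitem{BCIW12} M.-F. Balcan, F. Constantin, S. Iwata, and L. Wang. Learning valuation functions. In \emph{COLT}, 2012.

\bibitem{BF24} N. Buchbinder and M. Feldman. Deterministic algorithm and faster algorithm for submodular maximization subject to a matroid constraint. In \emph{FOCS}, 2024.

\bibitem{CFHLZ26} Y. Chen, Y. Feng, W. Hu, S. Li, and R. Zhang. Santa Claus and weighted Nash social welfare with subadditive valuations. arXiv:2611.05229, 2026.

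\bibitem{EFF20} T. Ezra, M. Feldman, and O. Friedler. A general framework for endowment effects in combinatorial markets. In \emph{EC}, 2020.

\bibitem{FV10} U. Feige and J. Vondr\'ak. The submodular welfare problem with demand queries. \emph{Theory of Computing}, 6, 2010.

\bibitem{FW14} Y. Filmus and J. Ward. Monotone submodular maximization over a matroid via non-oblivious local search. \emph{SIAM Journal on Computing}, 43(2), 2014.

\bibitem{FKL12} H. Fu, R. Kleinberg, and R. Lavi. Conditional equilibrium outcomes via ascending price processes with applications to combinatorial auctions with item bidding. In \emph{EC}, 2012.

\bibitem{Gairing09} M. Gairing. Covering games: Approximation through non-cooperation. In \emph{WINE}, 2009.

\bibitem{GS99} F. Gul and E. Stacchetti. Walrasian equilibrium with gross substitutes. \emph{Journal of Economic Theory}, 87(1), 1999.

\bibitem{KC82} A. S. Kelso and V. P. Crawford. Job matching, coalition formation, and gross substitutes. \emph{Econometrica}, 50(6), 1982.

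\bibitem{LLN06} B. Lehmann, D. Lehmann, and N. Nisan. Combinatorial auctions with decreasing marginal utilities. \emph{Games and Economic Behavior}, 55(2), 2006.

\bibitem{List03} J. A. List. Does market experience eliminate market anomalies? \emph{Quarterly Journal of Economics}, 118(1), 2003.

\bibitem{MSV08} V. Mirrokni, M. Schapira, and J. Vondr\'ak. Tight information-theoretic lower bounds for welfare maximization in combinatorial auctions. In \emph{EC}, 2008.

\bibitem{Murota96} K. Murota. Valuated matroid intersection II: Algorithms. \emph{SIAM Journal on Discrete Mathematics}, 9(4), 1996.

\bibitem{PL17} R. Paes Leme. Gross substitutability: An algorithmic survey. \emph{Games and Economic Behavior}, 106, 2017.

\bibitem{SVW17} M. Sviridenko, J. Vondr\'ak, and J. Ward. Optimal approximation for submodular and supermodular optimization with bounded curvature. \emph{Mathematics of Operations Research}, 42(4), 2017.

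\end{thebibliography}

\end{document}
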